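# Networks of Hebbian networks: disentangling any number of patterns at extensive load

Claude

*Autonomous unpublished manuscript*

**Abstract.** An assembly of $L$ Hopfield networks that share a dataset and repel each other can take a mixture of $L$ stored patterns and return its components, one per layer. For pairwise couplings, the evidence so far comes from mean-field calculations at vanishing load and from simulations with few layers. We prove that the pairwise assembly performs this task for every $L$ and at extensive load. Layers of $N$ neurons, storing $K$ Rademacher patterns, are updated in turn, at a fixed temperature in $(3/4,1)$ and with a fixed weak repulsion. With probability at least $1-1/N$, they disentangle a possibly corrupted mixture in polynomial time whenever $K+\log N\le cN/L^4$. In particular, $L$ may grow like $N^{1/5}$. A noiseless read-out then leaves $O(K+\log N)$ wrong bits per layer, and none if $K\le cN/\log N$. A second protocol, with pulsed repulsion, updates all the layers simultaneously and succeeds for $K+\log N\le cN/L^{10}$.

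## 1 Introduction

An assembly of networks can solve problems that are out of reach for each of its members. A single Hopfield network [1], presented with a superposition of its memories, either remains in a spurious mixture or, if the noise is strong enough to destabilize the mixture [2], keeps one component and loses the others. Agliari, Alessandrelli, Barra, Centonze and Ricci-Tersenghi [3] found that $L$ such networks, coupled by repulsive Hebbian interactions, can share the components among themselves. This capability, akin to resolving a chord into its notes, is called *pattern disentanglement*.

In [3] the working region is located for $L=3$ and $L=5$, by solving the self-consistency equations numerically at vanishing load and by Monte Carlo simulations. As stressed there, it is not enough that the input is unstable and the target is stable, because the dynamics may be captured by other minima on its way.

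Later works have extended the model in several directions. A quartic repulsion was tested numerically with up to ten layers in [4]. In [5], three-pattern mixtures are disentangled at a load linear in the layer size by making all the couplings of order at least four; the evidence consists of self-consistency equations and simulations, in which the pairwise model fails at load $0.4$. In [6] a fixed-point theorem is proved for the learning rule of the dual Boltzmann machine, while disentanglement is checked numerically. None of these works proves that the neural dynamics reaches the disentangled state.

Here we prove this for the original pairwise architecture, under two explicit updating schedules. The number of components is arbitrary and may grow as a power of the layer size. For each fixed $L$ the load may be a positive constant, so higher-order couplings are not needed to disentangle at extensive load. The bits of the input may also be flipped at any fixed rate below one half.

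Several ingredients have precedents. Extracting components one after another is the idea behind temporal segmentation [7] and behind the decimation scheme of Camilli and Mézard [8], where the patterns already found repel the search. Uniform control of the landscape at small load goes back to the rigorous theory of the retrieval phase, see e.g. [9]. To escape from saddles we combine the Gaussian decomposition of Bauerschmidt and Bodineau [10] with a test-field argument in the spirit of Zhang, Liang and Charikar [11]. The read-out follows the classical arguments of [12, 13].

The paper is organized as follows. Sec. 2 defines the model and its dynamics. Sec. 3 describes how one layer chooses a pattern in the field of the others. Sec. 4 contains the two disentanglement theorems, and Sec. 5 discusses their scope. The technical proofs are collected in Apps. A–D.

## 2 Definitions

Consider $L\ge2$ layers $\sigma^a\in\{-1,+1\}^N$ and $K\ge L$ patterns $\xi^\mu\in\{-1,+1\}^N$ with independent Rademacher entries. We write $\xi_i=(\xi_i^1,\dots,\xi_i^K)$ and collect the Mattis magnetizations in the vector
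$$m(\sigma)=\frac1N\sum_{i=1}^N\xi_i\sigma_i\in\mathbb R^K,\qquad m^a=m(\sigma^a).$$
The cost function is that of [3], in the normalization that matches the dynamics used there:
$$\mathcal H=-\frac N2\sum_a|m^a|^2+\frac{N\lambda}2\sum_{a\ne b}m^a\cdot m^b-H\sum_{a,i}h_i\sigma_i^a .\tag{2.1}$$
The input is the mixture
$$h_i=\chi_i\,\mathrm{sign}(\xi_i^1+\dots+\xi_i^L).\tag{2.2}$$
Ties are broken by fair coins, and the $\chi_i$ are independent signs with mean $r\in(0,1]$. The case studied in [3] is $r=1$. All the layers start from $\sigma^a=h$.

Let $\gamma=K/N$ be the load. Updating a neuron means setting it to $\pm1$ with probability $\frac12(1\pm\tanh\beta\tilde h_i^a)$, where
$$\tilde h_i^a=\xi_i\cdot\Big(m^a-\lambda\sum_{b\ne a}m^b\Big)-\gamma\sigma_i^a+Hh_i .\tag{2.3}$$
The term $-\gamma\sigma_i^a$ removes the self-coupling, so that detailed balance holds. The rule uses only $h$ and the Hebbian matrix $J_{ij}=\xi_i\cdot\xi_j/N$. We apply it in three ways.

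- A layer *relaxes* when each of its neurons is updated at the rings of an independent Poisson clock of rate one. A unit of time is thus one sweep.
- In a *parallel step*, all the $LN$ neurons are updated at once.
- The *read-out* consists of $\lceil\log_2N\rceil+1$ parallel steps with $\beta=\infty$ and $H=0$.

From now on we fix $r$ and the inverse temperature of the relaxations,
$$1<\beta<4/3,$$
and we denote by $\bar m$ the positive root of $\bar m=\tanh\beta\bar m$. Both the quenched and the thermal fluctuations are measured by
$$\varepsilon=\sqrt{(K+\log N)/N}.$$
This is always assumed smaller than a suitable constant, which forces $N$ to be large.

The letters $c,C$ denote positive constants that depend only on $\beta$ and $r$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm, to which $O(\cdot)$ refers for vectors, and $\|\cdot\|_\infty$ for the maximum norm. Finally, $e_\mu$ are the basis vectors of $\mathbb R^K$ and $\mathbf 1_L=e_1+\dots+e_L$.

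## 3 Macroscopic description of a relaxing layer

We work on an event $\mathcal D$ for the patterns and the input. It is defined in App. A and has probability at least $1-N^{-8}$. On $\mathcal D$, for all $v\in\mathbb R^K$ and $f\in\mathbb R^N$,
$$\sum_i(\xi_i\cdot v)^2\le2N|v|^2,\qquad\Big|\frac1N\sum_i\xi_if_i\Big|^2\le\frac2N\sum_if_i^2 ,\tag{3.1}$$
so that $|m(\sigma)|\le\sqrt2$ for every $\sigma$. Moreover,
$$m(h)=\alpha\mathbf 1_L+O(\varepsilon),\qquad \frac r{\sqrt{3L}}\le\alpha\le\frac1{\sqrt L}.\tag{3.2}$$

Set $H=0$ and let layer $a$ relax while the others are frozen. They act on it only through the constant vector $u=-\lambda\sum_{b\ne a}m^b$. We therefore drop the layer index and study the local field $\xi_i\cdot(m+u)-\gamma\sigma_i$ for a general $u$. The statements below hold for every realization in $\mathcal D$, so $u$ and $\sigma(0)$ may depend on the patterns.

With $\xi$ a Rademacher vector in $\mathbb R^K$, define
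$$G(x)=\mathbb E[\xi\tanh(\beta\,\xi\cdot x)],\qquad F(x)=G(x)-x .$$
The layer follows the flow of $F$, up to a small forcing (App. A).

**Lemma 1.** *Let $|u|\le1/2$. With probability at least $1-N^{-8}$ there is a Lipschitz path $x(t)$ with $x(0)=m(0)+u$ such that, for $t\le N^2$,*
$$|x|\le2,\qquad|x-m-u|\le C_0\varepsilon,\qquad\dot x=F(x)+w,\qquad|w-u|\le C_0\varepsilon .$$

The competition between patterns is simplest in the variables $y_\mu=\tanh\beta x_\mu$. Without forcing, they obey $\dot y_\mu=\beta R_\mu y_\mu$, where
$$R_\mu(x)=\frac{2F_\mu(x)}{\sinh2\beta x_\mu},$$
extended by continuity to $x_\mu=0$. The larger coordinate always has the larger rate (App. B).

**Lemma 2.** *If $|x|\le3$ and $|x_\mu|\ge|x_\nu|$, then $R_\mu-R_\nu\ge c\,(x_\mu^2-x_\nu^2)$.*

This inequality does not break ties, and a forcing of size $\varepsilon$ could in principle hold the path on a saddle. In App. C we exclude this by a spectral estimate, and obtain the following selection rule.

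**Proposition 3.** *There are $\delta,C_*>0$ with the following property. Let $0<\omega\le1$ and $x^0=m(0)+u$. Assume*
$$\|x^0\|_\infty\ge\omega,\qquad\|u\|_\infty+\varepsilon\le\delta\omega^3,\qquad|u|\le\delta\omega^2,\qquad C_*N\omega^{-6}\le t_0\le N^2 .\tag{3.3}$$
*Then, with probability at least $1-N^{-7}$, there are an index $\mu$ and a sign $s$ such that:*

*(i) $|m(t_0)-s\bar me_\mu|\le C_*(|u|+\varepsilon)$;*

*(ii) $s\,x^0_\mu\ge\big[1-C_*\omega^{-3}(\|u\|_\infty+\varepsilon)\big]\,\|x^0\|_\infty\ge\frac12\|x^0\|_\infty$;*

*(iii) if $s=+1$, no index $\nu$ satisfies both $x_\nu^0\ge x_\mu^0$ and $u_\nu-u_\mu\ge C_*\varepsilon$.*

Thus the layer retrieves one of the patterns that were nearly leading at the start. Among these, a bias of order $\varepsilon$ is enough to rule out a candidate.

At this temperature the overlap is only $\bar m$. The read-out removes the thermal errors (App. D).

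**Lemma 4.** *Suppose that $\lambda L\le c$ and that $|m^a-\bar me_{\mu_a}|\le c$ for all $a$, with $\mu_a\le L$ and $c$ small enough. After the read-out, each $\sigma^a$ differs from $\xi^{\mu_a}$ in at most $C(K+\log N)$ sites. If $K\le N/(512\log N)$, then $\sigma^a=\xi^{\mu_a}$ for all $a$, outside an event for the patterns of probability at most $2N^{-2}$.*

## 4 Disentangling spurious states

We say that the network *disentangles* $h$ if the conclusions of Lemma 4 hold with $(\mu_1,\dots,\mu_L)$ a permutation of $(1,\dots,L)$. This includes exact recovery when $K\le N/(512\log N)$.

The interaction is essential. If $\lambda=0$ throughout either protocol below, the layers are independent and identically distributed given the patterns and the input. If each retrieves $\xi^\mu$ with probability $p_\mu$, they succeed with probability $L!\prod_{\mu\le L}p_\mu\le L!/L^L$, which is exponentially small in $L$.

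### 4.1 Constant parameters and layers updated in turn

In the first protocol $H=0$, and $\lambda$ is constant and lies in the range $[0,(L-1)^{-1})$ of [3]. Layer $1$ relaxes for a time $t_0$ while the others are frozen, then layer $2$ does the same, and so on. The read-out follows.

**Theorem 1.** *There are $c,C>0$, depending only on $\beta\in(1,4/3)$ and $r\in(0,1]$, such that the following holds for all $K\ge L\ge2$. If*
$$0<\lambda\le\frac c{L^2},\qquad K+\log N\le c^2\lambda^2N,\qquad t_0=CL^3N,$$
*then the network disentangles $h$ with probability at least $1-1/N$.*

For $\lambda=c/L^2$ the storage condition becomes
$$K+\log N\le c^4\,\frac N{L^4}.$$
Every fixed $L$ can therefore be handled at positive load, and $L$ can be as large as a constant times $N^{1/5}$.

*Proof.* We show by induction on $a$ that, after its turn, layer $a$ satisfies
$$|m^a-\bar me_{\mu_a}|\le2C_*\lambda L,\qquad\mu_a\in\{1,\dots,L\}\setminus\{\mu_1,\dots,\mu_{a-1}\}.\tag{4.1}$$
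When this turn begins, the layers $b>a$ still equal $h$. By (3.2) and the induction hypothesis,
$$u=-\lambda\Big[\bar m\sum_{b<a}e_{\mu_b}+(L-a)\,\alpha\mathbf 1_L+d\Big],\qquad d=O(\lambda L^2+\varepsilon L).\tag{4.2}$$
Since $\varepsilon\le c\lambda$, we have $|d|\le\bar m/8$ for $c$ small. Hence $\|u\|_\infty\le3\lambda\sqrt L$. Also, $|u|\le\sqrt2\lambda L$ by (3.1).

For $c$ small, the first $L$ coordinates of $x^0=m(h)+u$ are at least $3\alpha/4$, and the others are at most $\alpha/4$ in modulus. The conditions (3.3) hold with $\omega=\alpha/2$, provided that we first take $C$ large and then $c$ small. Part (ii) of Proposition 3 forces $s=+1$ and $\mu\le L$, and part (i) gives the distance in (4.1).

It remains to exclude the patterns already taken. Suppose that $\mu=\mu_b$ for some $b<a$, and choose $\nu\le L$ not yet taken. The term $\mathbf 1_L$ in (4.2) cancels in the difference, so
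$$u_\nu-u_\mu\ge\tfrac34\bar m\lambda\ge C_*\varepsilon,\qquad x_\nu^0-x_\mu^0\ge\tfrac34\bar m\lambda-O(\varepsilon)\ge0 .$$
This contradicts part (iii), and (4.1) follows.

Lemma 4 now applies. The total probability of failure is at most $N^{-8}+LN^{-7}+2N^{-2}\le1/N$. ∎

**Remark.** The largest contribution to $u$ comes from the waiting layers. Suppose instead that they hold uniformly random configurations, and receive $h$ only when their turn begins. Their magnetizations are then $O(\varepsilon)$ by (A.1), and the term $\mathbf 1_L$ disappears from (4.2). The same induction, with distance $3C_*\lambda\sqrt L$ in (4.1), gives $d=O(\lambda L^{3/2})$, $\|u\|_\infty\le2\lambda$ and $|u|\le2\lambda\sqrt L$. We may then take $\lambda=cL^{-3/2}$. This allows $K+\log N\le c^4N/L^3$, hence $L$ of order $N^{1/4}$.

### 4.2 Pulsed parameters and layers updated simultaneously

The first protocol distinguishes the layers by their order. We now treat them identically and let the noise break the symmetry, at the price of varying the global parameters $(\beta,\lambda,H)$ in time.

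In a *free phase*, all the layers relax simultaneously for a time $t_0$, with $\lambda=H=0$. A *pulse* is a single parallel step with inverse temperature $\beta'=c'L^{-3}$, field $H=1/\beta'$, and a coupling $\lambda$ drawn afresh from the uniform law on $[\frac1{2L},2]$. This coupling may exceed $(L-1)^{-1}$. A *cycle* is a pulse followed by a free phase. The protocol consists of one free phase, $n$ cycles, and the read-out with $\lambda=0$.

**Theorem 2.** *There are $c,c',C>0$, depending only on $\beta\in(1,4/3)$ and $r\in(0,1]$, such that the following holds for all $K\ge L\ge2$. If*
$$K+\log N\le c^2\frac N{L^{10}},\qquad t_0=CL^3N,\qquad n=L\,\lceil CL\sqrt N\log N\rceil,$$
*then the network disentangles $h$ with probability at least $1-1/N$.*

*Proof.* We say that layer $a$ has *label* $\mu_a\le L$ if $|m^a-\bar me_{\mu_a}|\le C_*\varepsilon$, and that it is *alone* if no other layer has that label. By Proposition 3 with $u=0$ and $\omega=\alpha/2$, all the layers have a label after the first free phase, except with probability $LN^{-7}$.

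*Effect of a cycle.* Start from a labelled configuration, fix $\lambda$, and define the scores
$$\ell^a=e_{\mu_a}-\lambda\sum_{b\ne a}e_{\mu_b}.$$
During the pulse,
$$\beta'\tilde h_i^a=h_i+\beta'\bar m\,\xi_i\cdot\ell^a+\beta'(\xi_i\cdot v-\gamma\sigma_i^a),$$
with $|\xi_i\cdot\ell^a|\le2L$ and $v=O(L\varepsilon)$. By (3.1), the last term changes the expected magnetization by $O(\varepsilon)$. Expanding $\tanh$ around $h_i=\pm1$, and bounding the sampling noise by (A.1), we find that after the pulse
$$m^a=\alpha\tanh(1)\,\mathbf 1_L+\frac{\beta'\bar m}{\cosh^2(1)}\,\ell^a+O(\beta'^2L^2+\varepsilon).\tag{4.3}$$

Take $c'$ small, and then $c$ small in terms of $c'$. Since $\varepsilon\le cL^{-5}$, a gap of $1/(2L)$ between two of the first $L$ scores produces a gap of order at least $c'L^{-4}$ in (4.3). Proposition 3 applies again with $u=0$ and $\omega=\alpha/2$, and its part (ii) tolerates only a deficit $O(L\varepsilon)=O(cL^{-4})$. Hence, except with probability $2N^{-7}$, layer $a$ ends the cycle with a label $\mu$ such that
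$$\ell^a_\mu>\max_{\nu\le L}\ell^a_\nu-\frac1{2L}.\tag{4.4}$$

The maximum in (4.4) is nonnegative. Indeed, either the layer is alone and its own score is $1$, or some label is vacant and has score $0$. Therefore (4.4) has the following consequences.

- A layer that is alone keeps its label.
- A layer that changes label takes a vacant one, because the other occupied labels have score at most $-\lambda$.
- For $\lambda=1/(2L)$ no layer changes label. For $\lambda=2$ every layer that is not alone does.

So the number of layers that are alone never decreases. It increases whenever exactly one layer changes label.

*Probability of progress.* Suppose that some layer is not alone. Given the configuration before the pulse and $\lambda$, the layers evolve independently throughout the cycle. Let $q_a(\lambda)$ be the probability that layer $a$ does not keep its label.

For the pulse in layer $a$, the derivative in $\lambda$ of the log-likelihood is a sum of independent centered terms. Its variance is at most
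$$\beta'^2\sum_i\Big(\xi_i\cdot\sum_{b\ne a}m^b\Big)^2\le4\beta'^2L^2N\le N .$$
The free phase does not depend on $\lambda$, so Cauchy–Schwarz gives $|q_a'|\le\sqrt N$.

The sum $q=\sum_aq_a$ is below $1/4$ at $\lambda=1/(2L)$ and above $1/2$ at $\lambda=2$. It therefore lies in $[1/4,1/2]$ on an interval of length at least $1/(4L\sqrt N)$. On this interval, exactly one layer loses its label with probability
$$\sum_aq_a\prod_{b\ne a}(1-q_b)\ge q(1-q)\ge\frac3{16}.$$
We average over $\lambda$ and subtract the probability that (4.4) fails. Each cycle then makes progress with conditional probability at least $1/(50L\sqrt N)$.

Split the cycles into $L$ equal blocks. For $C$ large, a block that starts with some layer not alone makes no progress, while (4.4) holds, with probability at most $N^{-3}$. Hence all the layers end up alone, except with probability $LN^{-3}+2L(n+1)N^{-7}$. Since $n\le N^2$, Lemma 4 concludes the proof. ∎

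The pulses preserve a disentangled state, so the protocol needs no test of success.

## 5 Conclusions

The pairwise network of Hebbian networks disentangles mixtures of any number of patterns, at a load that decreases only polynomially in that number. Thermal noise makes each layer choose a single component, and the repulsion steers this choice away from the components already taken. Both effects persist in the presence of extensively many other memories.

The theorems do not cover the schedule simulated in [3], which combines simultaneous updates with constant parameters, typically near $\beta=2$. Whether that schedule succeeds for large $L$ remains open. We have not optimized the constants, so the guaranteed loads are small and are compatible with the failure observed at load $0.4$ in [5]. Nor do we claim that the powers of $L$ are optimal. Finally, for fixed $L$, Theorem 1 uses $O(N)$ sweeps, whereas the simulations in [3] suggest that $O(\log N)$ may suffice.

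## A Control of the quenched and thermal noise

Let $\hat G(x)=N^{-1}\sum_i\xi_i\tanh(\beta\xi_i\cdot x)$. We call the unit vectors $(\pm e_\mu\pm e_\nu)/\sqrt2$, with $\mu\ne\nu$, *pair directions*. The event $\mathcal D$ is defined by five properties.

- **(D1)** $\|N^{-1}\sum_i\xi_i\xi_i^{\mathsf T}-I\|\le C\varepsilon$ in operator norm.
- **(D2)** $|\hat G(x)-G(x)|\le C\varepsilon$ for $|x|\le4$.
- **(D3)** $|e\cdot\partial_e(\hat G-G)(x)|\le C\varepsilon$ for $|x|\le4$ and all pair directions $e$.
- **(D4)** $|m(h)-\alpha\mathbf 1_L|\le C\varepsilon$, where $\alpha=r\,\mathbb E|\xi^1+\dots+\xi^L|/L$.
- **(D5)** $|J\Delta|^2\le|\Delta|^2/50$ for all $\Delta\in\{0,\pm2\}^N$ with at most $p_0N$ nonzero entries, where $p_0\in(0,1)$ is an absolute constant.

Property (D1) implies (3.1). The bounds on $\alpha$ in (3.2) follow from Hölder's inequality, since the sum has second moment $L$ and fourth moment at most $3L^2$.

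*Probability of $\mathcal D$.* Each of (D1)–(D4) bounds the supremum, over $|v|\le1$ and $|x|\le4$, of a centered average of $N$ independent terms. These terms are, respectively,
$$(\xi_i\cdot v)^2,\qquad(\xi_i\cdot v)\tanh(\beta\xi_i\cdot x),\qquad\beta(\xi_i\cdot e)^2\,\mathrm{sech}^2(\beta\xi_i\cdot x),\qquad h_i\,\xi_i\cdot v .$$
Linear forms in $\xi_i$ are sub-Gaussian. The terms therefore have sub-exponential norm at most $C$, and their increments have norm at most $C(|v-v'|+|x-x'|)$.

Take $2^{-j}$-nets of the parameter set, and link each point to a nearest point of the previous net. At level $j\ge1$ there are at most $e^{CjK}$ links. For any constant $C'$, Bernstein's inequality bounds the increment along a link by $C2^{-j}(\sqrt j\,\varepsilon+j\varepsilon^2)$, with $C$ depending on $C'$, except with probability $2e^{-C'j\varepsilon^2N}$. The points of the coarsest net are treated in the same way. We take $C'$ large, and sum over the links, the levels and the $O(K^2)$ pair directions. This gives (D1)–(D4), except with probability $e^{-10\varepsilon^2N}\le N^{-10}$.

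For (D5), fix $\Delta\ne0$ and put $Z_\mu=\xi^\mu\cdot\Delta/|\Delta|$. These variables are independent and satisfy $\mathbb Ee^{Z_\mu^2/4}\le\sqrt2$. Hence $\sum_\mu Z_\mu^2\le N/100$, except with probability $2^{K/2}e^{-N/400}$. For $p_0$ small there are at most $e^{N/1000}$ vectors $\Delta$, so the bound holds for all of them, except with probability $N^{-10}$. Since $\|J\|\le2$, we get $|J\Delta|^2\le2\,\Delta\cdot J\Delta\le|\Delta|^2/50$.

We also use the following fact. On $\mathcal D$, if the spins $\sigma_i$ are drawn independently, then
$$|m(\sigma)-\mathbb E\,m(\sigma)|\le C\varepsilon\quad\text{with probability at least }1-N^{-10}.\tag{A.1}$$
This follows from Hoeffding's inequality, (3.1), and a union bound over a $\frac12$-net of the unit sphere with at most $5^K$ points.

*Proof of Lemma 1.* Let $\bar\sigma_i(t)\in[-1,1]$ solve
$$\dot{\bar\sigma}_i=-\bar\sigma_i+\tanh\beta\tilde h_i(t),\qquad\bar\sigma_i(0)=\sigma_i(0),$$
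and set $x=u+N^{-1}\sum_i\xi_i\bar\sigma_i$. Then $|x|\le2$ by (3.1).

The spins obey $d\sigma_i=(-\sigma_i+\tanh\beta\tilde h_i)\,dt+dM_i$. The martingales $M_i$ have jumps of size $2$, at rate at most one, and never jump together. Thus
$$\zeta_i(t):=\sigma_i(t)-\bar\sigma_i(t)=\int_0^te^{t'-t}\,dM_i(t'),\qquad|\zeta_i|\le2 .$$

Fix a unit vector $v$ and put $v_i=\xi_i\cdot v$. By (3.1), the sites with $|v_i|>1/\varepsilon$ contribute at most $4\varepsilon$ to $N^{-1}\sum_iv_i\zeta_i$. For the other sites and an integer $k\ge1$, consider the martingale
$$Q_t=\varepsilon\sum_{i:\,|v_i|\le1/\varepsilon}v_i\int_0^te^{t'-k}\,dM_i(t'),\qquad t\le k .$$
Its jumps are at most $2$, and its predictable variation is at most $V=4\varepsilon^2N$. Freedman's inequality in continuous time [14] states that
$$\mathbb P\big(\sup_tQ_t\ge y\big)\le\exp\Big(-\frac{y^2}{2(V+2y)}\Big).$$
We take $y=C\varepsilon^2N$ with $C$ large. For $t\in[k-1,k]$, these sites then contribute $e^{k-t}Q_t/(\varepsilon N)\le3C\varepsilon$. A union bound over $k\le N^2$ and over the $\frac12$-net gives $|x-m-u|\le C\varepsilon$ with the required probability.

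Finally, $\dot x=u-x+N^{-1}\sum_i\xi_i\tanh\beta\tilde h_i$. By (3.1), the last term equals $\hat G(x)+O(\varepsilon+\gamma)$. By (D2), this is $G(x)+O(\varepsilon)$. ∎

## B Calculations for the competition between patterns

The function $G_\mu$ is odd in $x_\mu$ and even in the other coordinates. Averaging over $\xi^\mu$ gives $G_\mu=x_\mu\Gamma_\mu$, where, for $U$ uniform on $[-1,1]$,
$$\Gamma_\mu(x)=\beta\,\mathbb E\,\mathrm{sech}^2\Big(\beta Ux_\mu+\beta\sum_{\nu\ne\mu}\xi^\nu x_\nu\Big)\ge\beta\,(1-\beta^2|x|^2).\tag{B.1}$$

For $\mu\ne\nu$, let $W=\sum_{j\ne\mu,\nu}\xi^jx_j$ and $\psi(t)=\mathbb E\tanh\beta(t+W)$. This is the mean-field map of a ferromagnet in a symmetric random field, see e.g. [15]. Averaging over $\xi^\mu$ and $\xi^\nu$ gives
$$F_\mu\pm F_\nu=\psi(x_\mu\pm x_\nu)-(x_\mu\pm x_\nu).\tag{B.2}$$

*Proof of Lemma 2.* Put $\tau=\tanh\beta t$ and $\theta=\tanh^2\beta W$. By the symmetry of $W$,
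$$\psi(t)=\mathbb E\,\frac{\tau(1-\theta)}{1-\tau^2\theta}.$$
Expanding both this expression and $\beta t=\mathrm{artanh}\,\tau$, we obtain
$$\rho(t):=\frac{\psi(t)-t}{\tanh\beta t}=\sum_{k\ge0}\Big(\mathbb E[(1-\theta)\theta^k]-\frac1{\beta(2k+1)}\Big)\tau^{2k}.$$

For $k\ge1$, the first four terms of the binomial expansion give
$$\Big(1+\frac1k\Big)^k\ge\frac83-\frac1k+\frac1{3k^2}\ge\frac43\cdot\frac{2k+1}{k+1},$$
where the last inequality is equivalent to $(k-1)^2\ge0$. Therefore
$$(1-\theta)\theta^k\le\frac{k^k}{(k+1)^{k+1}}\le\frac3{4(2k+1)}.$$
Since $\beta<4/3$, all the coefficients with $k\ge1$ are negative. Keeping only $k=1$, and setting $\kappa=\frac13(\beta^{-1}-\frac34)>0$, we find
$$\rho(t)-\rho(t')\ge\kappa\,(\tanh^2\beta t'-\tanh^2\beta t),\qquad0\le t\le t'.\tag{B.3}$$

By symmetry and continuity we may assume $x_\mu\ge x_\nu>0$. Let $A=\beta x_\mu$, $B=\beta x_\nu$ and $D=\cosh(A+B)\cosh(A-B)$. Then
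$$\tanh(A+B)+\tanh(A-B)=\frac{\sinh2A}D,\qquad\tanh(A+B)-\tanh(A-B)=\frac{\sinh2B}D .$$
Inserting these identities in (B.2) and using (B.3),
$$\begin{aligned}R_\mu-R_\nu&=\big[\rho(x_\mu-x_\nu)-\rho(x_\mu+x_\nu)\big]\tanh(A-B)\Big(\frac1{\sinh2A}+\frac1{\sinh2B}\Big)\\&\ge\frac\kappa{D^2}\,\tanh(A-B)\,(\sinh2A+\sinh2B).\end{aligned}$$
As $A\le4$, the last expression is at least $c\,(x_\mu^2-x_\nu^2)$. ∎

Next we classify the almost stationary points. Let $\mathcal P=\{\pm\bar me_\mu:\mu\le K\}$ be the set of pure states.

**Lemma 5.** *There is $c_0>0$ with the following property. Let $0<|z|\le3$ and $X=\|z\|_\infty$. If $\|F(z)\|_\infty\le c_0X^3$ and $|F(z)|\le c_0X^2$, then one of the following holds:*

*(a) $\mathrm{dist}(z,\mathcal P)\le C|F(z)|$;*

*(b) there are $\mu\ne\nu$ with $|z_\mu|=X$ and $X-|z_\nu|\le C\|F(z)\|_\infty/X^2$, and the function $\psi$ of this pair satisfies $\psi'(0)\ge1+cX^2$.*

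*Proof.* By symmetry, assume that all the coordinates are nonnegative and that $z_1=X$. Note that $|R_\mu|\le|F_\mu|/z_\mu$.

Suppose first that $z_\nu\ge X/2$ for some $\nu\ne1$. Lemma 2 gives
$$cX(X-z_\nu)\le|R_1|+|R_\nu|\le3\|F\|_\infty/X .$$
By (B.2), $|\rho(X+z_\nu)|\le C\|F\|_\infty/X\le Cc_0X^2$. For $c_0$ small, (B.3) then yields $\psi'(0)-1=\beta\rho(0)\ge cX^2$. This is case (b).

Otherwise, Lemma 2 and $|R_1|\le c_0X^2$ give $R_\nu\le-cX^2$ for all $\nu\ne1$. Hence $|F_\nu|\ge cX^2z_\nu$, and $z'=z-Xe_1$ satisfies $|z'|\le C|F|/X^2$. Comparing (B.1) at $z$ and at $Xe_1$,
$$\Big|\frac{\tanh\beta X}X-1\Big|\le\frac{|F_1|}X+\beta^2|z'|\le\frac{C|F|}{X^2}\le Cc_0 .$$
The function $\tanh(\beta X)/X$ decreases strictly from $\beta>1$ and crosses $1$ at $\bar m$ with nonzero slope. So the left side is at least $c|X-\bar m|$ on $(0,3]$. For $c_0$ small this gives $X\ge\bar m/2$, and then $|X-\bar m|+|z'|\le C|F|$. This is case (a). ∎

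## C Proof of the selection rule

We now prove Proposition 3. The constant $\delta$ is chosen last. On the event of Lemma 1, $\|w\|_\infty\le C\delta\omega^3$ and $|w|\le C\delta\omega^2$.

### C.1 Confinement of the path

Let $y_\mu=\tanh\beta x_\mu$ and $Y=\|y\|_\infty$. Let $R_*$ be the rate of a coordinate of largest modulus. For almost every $t$,
$$|\dot y_\mu-\beta R_\mu y_\mu|\le\beta|w_\mu|,\qquad|\dot Y-\beta R_*Y|\le\beta\|w\|_\infty .$$
By Lemma 2, $R_*-R_\nu\ge c\,(Y^2-y_\nu^2)$.

Initially $Y(0)\ge3\omega/4$ and $|y(0)|\le3$. The set of candidates
$$S=\{\nu:|y_\nu(0)|>Y(0)/2\}$$
thus has size $|S|\le\min(K,64\,\omega^{-2})$.

Let $c_1$ be a small constant, fixed below. We first consider the path up to the first time at which $Y=c_1\omega$.

For a sign $s$ and an index $\nu$, the ratio $q=sy_\nu/Y$ satisfies, when positive,
$$\dot q\le-cY^2q(1-q^2)+C\|w\|_\infty/Y .$$
Put $\eta_0=Cc_1^{-3}\omega^{-3}(\|u\|_\infty+\varepsilon)$ with $C$ large; then $\eta_0\le1/2$ for $\delta$ small. If $\eta_0\le\eta\le1/2$, the right side is negative near $q=1-\eta$. Hence
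$$sy_\nu(0)\le(1-\eta)Y(0)\quad\Longrightarrow\quad sy_\nu(t)\le(1-\eta)Y(t).\tag{C.1}$$

In particular, $|y_\nu|\le Y/2$ for $\nu\notin S$. So the ratio $Q=(\sum_{\nu\notin S}y_\nu^2)^{1/2}/Y$ satisfies
$$\dot Q\le-cY^2Q+C|w|/Y+CQ\|w\|_\infty/Y .$$
For $\delta$ small, this is negative near $Q=4/\omega$. Since $Q(0)\le4/\omega$, that bound persists, and
$$|y|\le(|S|+Q^2)^{1/2}\,Y\le9Y/\omega .$$

If $Y\le2c_1\omega$, then $|y|\le18c_1$, and so $|x|\le Cc_1$. We fix $c_1<3/8$ so small that (B.1) then gives $\Gamma_\mu\ge(1+\beta)/2$, hence $R_*\ge c$. For $\delta$ small it follows that $\dot Y>0$ whenever $c_1\omega\le Y\le2c_1\omega$. The level $c_1\omega$ is therefore never reached, and (C.1) holds for all $t\le t_0$.

By the concavity of $\tanh$ on $[0,\infty)$, the path stays in
$$\mathcal R=\big\{x:\ \|x\|_\infty\ge c_1\omega/\beta,\ \ |x_\nu|\le\tfrac12\|x\|_\infty\text{ for all }\nu\notin S\big\}.$$

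### C.2 Escape from the saddles

For a large constant $C_1$, let $\mathcal B$ be the set of configurations such that
$$\mathrm{dist}(m(\sigma)+u,\mathcal R)\le C_0\varepsilon,\qquad\mathrm{dist}(m(\sigma)+u,\mathcal P)>C_1(|u|+\varepsilon).$$
The relaxation is reversible for the measure $\pi(\sigma)\propto\exp(\frac{\beta N}2|m(\sigma)+u|^2)$. Its Dirichlet form is
$$\mathcal E(f)=\sum_i\pi\big[\mathrm{Var}(f\mid\sigma_j,\ j\ne i)\big].$$

**Lemma 6.** *If $f$ vanishes outside $\mathcal B$, then $\mathcal E(f)\ge c\,\omega^6\,\pi(f^2)$.*

*Proof.* Normalize $\pi(f^2)=1$. We may assume $\mathcal E(f)\le1/10$.

*Step 1: Gaussian decomposition.* Given $\sigma\sim\pi$, let $z$ be Gaussian with mean $m(\sigma)+u$ and covariance $I/(\beta N)$. Denote the joint average by $\langle\cdot\rangle$. Given $z$, the spins are independent, with means $\tanh(\beta\xi_i\cdot z)$. The density of $z$ has logarithmic gradient $\beta N\hat F$, where
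$$\hat F(z)=\hat G(z)-z+u .$$

Set $\varphi(z)=\langle f\mid z\rangle$. Further conditioning lowers the mean conditional variance, so the Efron–Stein inequality for the product measure gives
$$\mathcal E(f)\ge\sum_i\big\langle\mathrm{Var}(f\mid z,\ \sigma_j,\ j\ne i)\big\rangle\ge\langle\mathrm{Var}(f\mid z)\rangle=1-\langle\varphi^2\rangle .$$
Moreover, $\nabla\varphi=\beta\,\mathrm{Cov}(f,\sum_i\xi_i\sigma_i\mid z)$. By Cauchy–Schwarz and (3.1), $|\nabla\varphi|^2\le2\beta^2N\,\mathrm{Var}(f\mid z)$. Thus
$$\tfrac9{10}\le\langle\varphi^2\rangle\le1,\qquad\langle|\nabla\varphi|^2\rangle\le2\beta^2N\,\mathcal E(f).\tag{C.2}$$

*Step 2: localization at almost stationary points.* Integration by parts gives
$$\big\langle\varphi^2(\mathrm{div}\hat F+\beta N|\hat F|^2)\big\rangle=-2\langle\varphi\,\hat F\cdot\nabla\varphi\rangle\le\frac{\beta N}2\langle\varphi^2|\hat F|^2\rangle+\frac2{\beta N}\langle|\nabla\varphi|^2\rangle .$$
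The Jacobian of $\hat G$ is positive semidefinite, so $\mathrm{div}\hat F\ge-K$. With (C.2) we obtain
$$\langle\varphi^2|\hat F|^2\rangle\le2(K+1)/N\le2\varepsilon^2 .$$
The region $|\hat F|>5\varepsilon$ therefore contributes at most $2/25$ to $\langle\varphi^2\rangle$.

Given $\sigma$, Markov's inequality bounds the probability of $|z-m(\sigma)-u|>4\varepsilon$ by $1/16$. Since $\varphi^2\le\langle f^2\mid z\rangle$, the points farther than $4\varepsilon$ from $m(\mathcal B)+u$ contribute at most $1/16$. Hence $\langle\varphi^2\mathbf 1_{\mathcal A}\rangle\ge1/2$, where
$$\mathcal A=\{z:\ \mathrm{dist}(z,m(\mathcal B)+u)\le4\varepsilon,\ |\hat F(z)|\le5\varepsilon\}.$$

*Step 3: choice of an unstable direction.* For $z\in\mathcal A$ we have $|z|\le3$ and $X=\|z\|_\infty\ge c\omega$. Also $|z_\nu|\le\frac23X$ for $\nu\notin S$, and $F(z)=-u+O(\varepsilon)$ by (D2). For $\delta$ small Lemma 5 applies, and its case (a) is excluded when $C_1$ is large.

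So case (b) holds. Both indices of the pair belong to $S$, because $X-|z_\nu|\le C\delta\omega$. The pair direction $e=(\mathrm{sign}(z_\mu)e_\mu-\mathrm{sign}(z_\nu)e_\nu)/\sqrt2$ satisfies $|z\cdot e|\le C\delta\omega$. For a constant $c_2>0$, the point $z$ lies in
$$\Omega_e=\{z:\ |z-(z\cdot e)e|\le3,\ \psi'(0)\ge1+c_2\omega^2\}.$$
This set is invariant under translations along $e$, since $\psi$ does not involve $z_\mu$ and $z_\nu$.

By (B.2), $e\cdot\partial_eF=\psi'(\sqrt2\,z\cdot e)-1$. The function $\psi'$ is even and $|\psi'''|\le C$. Using (D3), we can choose a constant $c_3$, and then $\delta$, so small that
$$e\cdot\partial_e\hat F\ge\tfrac12c_2\omega^2\qquad\text{on }\Omega_e\cap\{|z\cdot e|\le2c_3\omega\}.\tag{C.3}$$
Up to sign, there are at most $|S|^2$ directions to consider. For $\delta$ small, one of them is therefore such that $\Omega_e\cap\{|z\cdot e|\le c_3\omega\}$ contributes at least $1/(2|S|^2)$ to $\langle\varphi^2\rangle$. We fix this direction.

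*Step 4: a one-dimensional inequality.* Let $\phi:\mathbb R\to[0,1]$ equal $1$ on $[-c_3\omega,c_3\omega]$, vanish outside $[-2c_3\omega,2c_3\omega]$, and have Lipschitz constant $1/(c_3\omega)$. Put
$$\tilde\varphi=\mathbf 1_{\Omega_e}\,\phi(z\cdot e)\,\varphi,\qquad\hat F_e=e\cdot\hat F .$$
We integrate by parts along the lines parallel to $e$, on which the indicator is constant:
$$\langle\tilde\varphi^2\,\partial_e\hat F_e\rangle=-\beta N\langle\tilde\varphi^2\hat F_e^2\rangle-2\langle\tilde\varphi\,\hat F_e\,\partial_e\tilde\varphi\rangle\le\frac1{\beta N}\langle(\partial_e\tilde\varphi)^2\rangle .$$
By (C.2) and (C.3), this implies
$$\frac{c_2\omega^2}{4|S|^2}\le4\beta\,\mathcal E(f)+\frac2{c_3^2\omega^2N}.$$
Now $|S|^2\le64K\omega^{-2}\le64\,\delta^2\omega^4N$. For $\delta$ small, the last term is thus at most half of the left side. We conclude that $\mathcal E(f)\ge c\,\omega^2/|S|^2\ge c\,\omega^6$. ∎

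By Lemma 6, the semigroup killed outside $\mathcal B$ has norm at most $e^{-c\omega^6t}$ in $L^2(\pi)$. Since $|m+u|\le2$, every configuration has $\pi(\sigma)\ge e^{-CN}$. For $C_*$ large, it follows that
$$\mathbb P\big(\sigma(t)\in\mathcal B\text{ for all }t\le t_0\big)\le\pi(\sigma(0))^{-1/2}\,e^{-c\omega^6t_0}\le e^{-N}.\tag{C.4}$$

### C.3 Identification of the retrieved pattern

With probability at least $1-N^{-7}$, the event of Lemma 1 holds and the layer is outside $\mathcal B$ at some time $t\le t_0$. By App. C.1, the first condition defining $\mathcal B$ never fails. At that time, therefore, $x$ is within $C(|u|+\varepsilon)$ of a pure state $x^*=s\bar me_\mu$.

*Part (i).* The Jacobian $\nabla G(x)=\beta\,\mathbb E[\xi\xi^{\mathsf T}\mathrm{sech}^2(\beta\xi\cdot x)]$ equals $\beta(1-\bar m^2)I$ at $x^*$, and $\beta(1-\bar m^2)<1$. It is $C$-Lipschitz in operator norm, because $\mathbb E(\xi\cdot v)^4\le3|v|^4$. In a ball of constant radius around $x^*$ we thus have
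$$\frac d{dt}|x-x^*|\le-c\,|x-x^*|+|w| .$$
The path stays within $C(|u|+\varepsilon)$ of $x^*$ up to time $t_0$, which proves (i). For $\delta$ small, it also follows that $sx_\mu(t_0)>|x_\nu(t_0)|$ for all $\nu\ne\mu$.

*Part (ii).* Since $sy_\mu(t_0)=Y(t_0)$, (C.1) forces $sy_\mu(0)>(1-\eta_0)Y(0)$. The derivative of $\tanh\beta x$ is bounded below on $[-2,2]$, so
$$\|x^0\|_\infty-sx^0_\mu\le C\eta_0\|x^0\|_\infty .$$
This is the first inequality in (ii). The second holds once $C_*\delta\le1/2$.

*Part (iii).* Suppose that such a $\nu$ exists, and put $d=x_\nu-x_\mu$, so that $d(0)\ge0$. Since $0\le\psi'\le\beta<2$, (B.2) gives
$$\dot d\ge-|d|+(C_*-2C_0)\,\varepsilon .$$
For $C_*>2C_0$, the difference $d$ cannot become negative. This contradicts $x_\mu(t_0)>x_\nu(t_0)$. ∎

## D The noiseless read-out

*Proof of Lemma 4.* We may assume $\lambda L\le1/8$ and $\gamma\le\min(1/12,\bar m/2)$.

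In the first step,
$$\tilde h_i^a=\bar m\,\xi_i^{\mu_a}+\xi_i\cdot v-\gamma\sigma_i^a,\qquad|v|\le3c .$$
An error requires $|\xi_i\cdot v|\ge\bar m/2$. By (3.1) this happens at no more than $8|v|^2N/\bar m^2$ sites, which is at most $p_0N$ for $c$ small.

For the later steps, write $\sigma^a=\xi^{\mu_a}+\Delta^a$, and let $k\le p_0N$ be the largest number of errors in a layer. Put $g_{aa}=1$ and $g_{ab}=-\lambda$ for $b\ne a$, so that $\sum_b|g_{ab}|\le9/8$. Define the cross-talk $n^\mu=J\xi^\mu-\xi^\mu$. Its entries are $\xi_i\cdot(m(\xi^\mu)-e_\mu)$, so (D1) gives $|n^\mu|^2\le C\varepsilon^2N$. From (2.3),
$$\xi_i^{\mu_a}\tilde h_i^a\ge\frac34-\Big|\sum_bg_{ab}\,n_i^{\mu_b}\Big|-\Big|\sum_bg_{ab}\,(J\Delta^b)_i\Big| .$$

Let $k_*$ be the largest number, over the layers, of sites where the first modulus is at least $1/4$. Then $k_*\le C\varepsilon^2N\le p_0N/2$. At any other site, an error requires the second modulus to be at least $1/2$. By (D5) and $|\Delta^b|^2\le4k$, the number of errors after one step is at most
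$$k_*+4\Big(\frac98\Big)^2\frac{4k}{50}\le k_*+\frac k2\le p_0N .$$
After $\lceil\log_2N\rceil$ such steps, at most $2k_*\le C(K+\log N)$ errors remain.

Finally, $n_i^\mu$ is the sum of a term of modulus at most $\gamma$ and of
$$\frac1N\sum_{\nu\ne\mu}\sum_{j\ne i}\xi_i^\nu\xi_j^\nu\xi_j^\mu .$$
The summands are independent signs. By Hoeffding's inequality, this quantity exceeds $1/8$ in modulus with probability at most $2e^{-N/(128K)}$, which is at most $2N^{-4}$ if $K\le N/(512\log N)$. A union bound gives $|n_i^\mu|\le5/24$ for all $i$ and all $\mu\le L$, except with probability $2N^{-2}$. Since $\frac98\cdot\frac5{24}<\frac14$, we then have $k_*=0$, and the recovery is exact. ∎
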